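\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{\textbf{What Can Mortal Players Sustain?}\\[4pt]
{\large Unbacked Stakes and the Limit Payoffs of Finitely Repeated\\
and Overlapping-Generations Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the perfect public equilibrium payoffs of long but finitely
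lived players, for every finite stage game and every finite public
monitoring structure, given public randomization. In finitely repeated
games the payoff set always converges. Its limit is a Fudenberg--Levine set
computed in a subspace that grows out of the stage Nash payoffs. With
overlapping generations, each cohort is disciplined by an unbacked claim on
its successors. The payoffs of all generations then converge uniformly to a
set determined by the greatest self-financing family of such claims, except
at finitely many values of the weight on the future. An example shows that
the exception cannot be removed. If the stage game has a unique Nash payoff,
cooperation requires a minimum weight, and news that the weight will fall
below it ends cooperation at once. Staggered retirement can make a
partnership efficient even though infinitely lived partners are not.
\end{abstract}

\begin{list}{}{}
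\item \textbf{Keywords}: finitely repeated games; overlapping generations;
imperfect monitoring; folk theorem; rational bubbles.
\item \textbf{JEL Classification}: C72, C73, D82, D86.
\end{list}
\newpage

\section{Introduction}

What can be asked of a person whose effort is hidden and whose retirement
date is known? Nothing can be promised for the period after the last one, so
every reward must be delivered earlier by colleagues who need rewards of
their own. If the group dissolves on a fixed date, this chain of promises
must end in equilibria of the stage game. If members are replaced one at a
time, the chain need not end at all. Partnerships, faculties and
legislatures are organized in the second way.

For infinitely lived patient players the corresponding question has a
complete answer. \citet{FL} compute the limit set of perfect public
equilibrium payoffs from a family of static programs, and \citet{FLT} remove
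their dimension condition. To our knowledge there is no counterpart for
finite lives. For finitely repeated games, \citet{DJ} characterizes the limit
when monitoring is perfect and strategies are pure, and \citet{HR} give
sufficient conditions for a folk theorem with public signals. For overlapping
generations, the folk theorems of \citet{Kandori} and \citet{Smith92} assume
perfect monitoring and negligible discounting over a lifetime.

We approach both problems with an idea from the theory of bubbles.
\citet{DWW} study a token that pays nothing and survives only if a sponsor
exerts hidden effort. The sponsor's stake motivates the effort, and the stake
has value only because effort is expected to continue. They solve for the
values of the stake that reproduce themselves, and they obtain a minimum
retained share below which the token unravels. A player's claim on later
generations is an asset of the same kind. We show that their logic applies to
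an arbitrary game once the stake is treated as a convex set of continuation
payoffs.

In our framework, time is divided into epochs of $T$ periods, and some
players retire at the end of each epoch. Those who remain give weight $s$ to
the next epoch. This weight plays the part of the sponsor's retained share.
The main technical step is a formula for the payoffs that a given terminal
stake can support during one long epoch. The formula holds for stakes of any
dimension, which matters because a retiree's stake is always zero.

The first result concerns finitely repeated games. The equilibrium payoff set
converges, and the limit is given by an explicit formula. No condition is
placed on ranks, dimensions or Nash payoffs. The result covers perfect
monitoring with unobserved mixed actions as a special case.

The second result concerns overlapping generations. The sequence of payoffs
of all generations converges uniformly to a set determined by the greatest
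stakes that finance themselves. This holds for all but finitely many $s$. At
the remaining values we obtain only bounds, and we show by example that the
formula can fail there. A folk theorem with imperfect monitoring follows.

The third result concerns games with a unique Nash payoff, in which all
cooperation is a bubble. There is a threshold for $s$ that separates
cooperation from static play. A known future fall below the threshold
eliminates cooperation today.

The fourth result compares finite and infinite lives. In a partnership of the
kind studied by \citet{RMM}, infinitely lived partners are bounded away from
efficiency and partners who retire together never work. Partners who retire
in turn approach full efficiency if and only if $s$ is at least an explicit
number below one.

Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:model} sets
out the model. Section~\ref{sec:analysis} contains the results.
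Sections~\ref{sec:disc} and~\ref{sec:conc} discuss their scope and conclude.
The proofs are in Appendix~\ref{app}.

\section{Related literature}\label{sec:lit}

The first strand is the theory of finitely repeated games. \citet{BK} prove a
folk theorem when each player has distinct Nash payoffs. \citet{Smith95}
weakens this to a recursive condition in which players acquire distinct
payoffs in turn, and \citet{DJ} turns such a recursion into a complete
characterization for pure strategies. \citet{Gossner} allows unobserved
mixing under full dimensionality and distinct Nash payoffs, and does not need
public randomization. The closest paper is \citet{HR}. They adapt the methods
of \citet{APS} to a finite horizon and prove a folk theorem under the rank
conditions of \citet{FLM} and a strengthened Beno\^{\i}t--Krishna condition.
Their counterexamples show that these assumptions cannot simply be dropped.
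We identify the limit whether or not they hold. Our recursion is modeled on
Smith's, but it enlarges a subspace of payoffs instead of a set of players.

The second strand studies overlapping generations, following
\citet{Samuelson}, \citet{Hammond} and \citet{Cremer}. Rewarding a player
just before retirement is the device of \citet{Kandori} and \citet{Smith92}.
\citet{Morooka} treats the opposite order of limits, in which $s$ tends to
zero. For intermediate $s$, \citet{KM} characterize the feasible payoffs and
offer them as a benchmark for the equilibrium set. We characterize the limit
of that equilibrium set. \citet{LR} analyze imperfect monitoring in a
particular organization with overlapping generations.

Our tools come from several sources. The score of a direction is due to
\citet{FL}, and its restriction to a subspace is due to \citet{FLT}.
\citet{Sugaya} uses scores recursively to handle unequal discounting. Our
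lower bound uses the approachability argument of \citet{Blackwell}, which
\citet{Gossner} brought to finitely repeated games for the purpose of testing
punishers. From \citet{DWW} we take the self-supporting stake, the threshold,
and the comparison argument behind the announcement result. Their model has
one hidden action and a scalar price, and they do not consider repeated
games.

\section{The model}\label{sec:model}

\subsection{The stage game}

There are $n$ roles. The occupant of role $i$ chooses from a finite set
$A_i$. An action profile $a$ generates a public signal $y$ in a finite set
$Y$ with probability $\pi(y\mid a)$, and gives expected payoffs
$u(a)\in\R^n$. Both extend to independently mixed profiles $\alpha$. Let
$V=\co\{u(a)\}$. We fix one Nash equilibrium of the stage game and subtract
constants so that its payoff vector is $0$. Nothing else is assumed.

\subsection{Demographics and preferences}

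Epochs $m=0,1,\dots$ have $T$ periods each. At the end of epoch $m$ the
occupants of the roles in a set $R_m$ retire and are replaced. The sequence
$(R_m)$ has period $J$, and every role belongs to some $R_m$. Let $P_m$ be
the projection of $\R^n$ that sets the coordinates in $R_m$ to zero. Then
\begin{equation}\label{eq:nil}
P_mP_{m+1}\cdots P_{m+J-1}=0 .
\end{equation}
In the standard overlapping-generations game, $J=n$ and the roles retire one
at a time. The $T$-fold repeated game is the case $J=1$ in which all roles
retire together.

Period $t$ of epoch $m$ has weight $s^m\omega_t$, where $s>0$, $\omega_t>0$
and $\sum_{t=1}^T\omega_t=1$. Each player maximizes the expected weighted sum
of stage payoffs over her life. We write $\|\omega\|=\max_t\omega_t$, and the
limit $T\to\infty$ is taken along any weights with $\|\omega\|\to0$. The
leading case is discounting with $\delta^T=s$ and $\omega_t$ proportional to
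$\delta^{t-1}$. Thus $s=1$ is the undiscounted game, and $s>1$ describes
payoffs that grow faster than they are discounted.

\subsection{Timing and equilibrium}

Each period has three steps.
\begin{enumerate}
\item A public randomization device is observed.
\item The current occupants choose their actions.
\item The signal is realized and added to the public history, which all
current and future players observe.
\end{enumerate}
A \emph{perfect public equilibrium} (PPE) is a profile of strategies that
depend only on the public history and are mutual best responses after every
public history. Under perfect monitoring this is subgame perfection.

A PPE generates a \emph{payoff stream} $v=(v^m)_{m\ge0}$, where
$v^m=\E\sum_t\omega_tu(a_{m,t})$. The remaining lifetime payoffs of the
players alive in epoch $m$ solve $w^m=v^m+sP_mw^{m+1}$. By \eqref{eq:nil} the
solution is unique:
\begin{equation}\label{eq:w}
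w^m(v)=\sum_{l=0}^{J-1}s^lP_m\cdots P_{m+l-1}\,v^{m+l}.
\end{equation}
Every player's lifetime payoff is a coordinate of some $w^m(v)$. Let
$\mathcal E^T(s)$ be the set of PPE streams, with distance
$\sup_m|v^m-\tilde v^m|$. Let $E^T_m(s)$ be the set of PPE vectors of
remaining lifetime payoffs in the game that begins at epoch $m$. Sets
converge in the Hausdorff distance. We write $h_K$ for the support function
of a set $K$ and $\ri K$ for its relative interior.

\section{Equilibrium analysis}\label{sec:analysis}

\subsection{Schemes and stakes}

Think of a player's promised payoff as a balance that is debited after each
signal.

\begin{definition}
A \emph{scheme} is a mixed profile $\alpha$ and a map $z:Y\to\R^n$ such that,
for every $i$ and $a_i$,
\begin{equation}\label{eq:scheme}
u_i(a_i,\alpha_{-i})\le\sum_y\pi(y\mid a_i,\alpha_{-i})\,z_i(y),
\qquad\text{with equality if }\alpha_i(a_i)>0 .
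\end{equation}
\end{definition}

Under a scheme, the expected debit equals $u(\alpha)$ and no deviation earns
more than it costs in debits. The fixed Nash equilibrium with $z\equiv0$ is a
scheme.

Call a linear subspace $L\subseteq\R^n$ \emph{saturated} if every scheme
whose differences $z(y)-z(y')$ all lie in $L$ has $u(\alpha)\in L$, or
equivalently has all its values in $L$. Rewards that vary only within a
saturated subspace cannot produce payoffs outside it. The space $\R^n$ is
saturated, and so is any intersection of saturated subspaces. Each subspace
$D$ therefore lies in a smallest saturated subspace $\widehat D$. It is
reached in at most $n$ rounds by adding to $D$ the payoffs of the schemes
whose differences lie in $D$.

For a saturated $L$ define
\[
k_L(\lambda)=\sup\,\min_{y}\lambda\cdot z(y),
\qquad
V_L=\overline{\co}\,\{u(\alpha)\},
\]
where both expressions range over the schemes with values in $L$. Then
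$0\le k_L\le h_{V_L}$. The function $k=k_{\R^n}$ is the Fudenberg--Levine
score, written in terms of debits. Their set is
\[
Q=\{v:\lambda\cdot v\le k(\lambda)\text{ for all }\lambda\}.
\]
It contains the PPE payoffs of infinitely lived players at every discount
factor, and it is the limit of those payoffs when it has an interior point
\citep{FL}.

A \emph{stake} is a nonempty compact convex set $K\subseteq\R^n$, interpreted
as the balances that can be honored at the end of an epoch. A single period
of weight $\omega_t$ transforms it into
\[
B_{\omega_t}(K)=\co\{w:\text{some scheme has }w-\omega_tz(y)\in K
\text{ for all }y\}.
\]
For a list of weights let $B^\omega=B_{\omega_1}\circ\dots\circ B_{\omega_T}$.
This operator is monotone, it maps stakes to stakes, and
$K\subseteq B^\omega(K)$. The next lemma is the self-generation principle of
\citet{APS}. Here and below, a \emph{family} is a sequence of stakes with
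period $J$.

\begin{lemma}[Self-generation]\label{lem:aps}
The sets $E^T_m(s)$ contain $0$ and form the greatest family that satisfies
$U_m\subseteq B^\omega(sP_mU_{m+1})$ for all $m$.
\end{lemma}

\subsection{What a stake supports in one epoch}

Let $D(K)=\spn(K-K)$ and $L(K)=\widehat{D(K)}$. Define
\begin{equation}\label{eq:G}
G(K)=\{w:\ \lambda\cdot w\le k_{L(K)}(\lambda)+h_K(\lambda)
\text{ for all }\lambda\in\R^n\}.
\end{equation}
The operator $G$ is monotone, commutes with translations, and satisfies
\begin{equation}\label{eq:sandwich}
K\subseteq G(K)\subseteq K+V_{L(K)} .
\end{equation}

\begin{proposition}[One epoch]\label{prop:epoch}
Let $K$ be a stake and let the weights sum to one.
\begin{enumerate}
\item[(a)] $B^\omega(K)\subseteq G(K)$, and $D(G(K))=L(K)$.
\item[(b)] $B^\omega(K)\to G(K)$ as $\|\omega\|\to0$. Every compact subset of
$\ri G(K)$ lies in $B^\omega(K)$ once $\|\omega\|$ is small enough.
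\end{enumerate}
\end{proposition}

The proof divides the epoch in two. A short closing phase uses the directions
in which $K$ already varies to create variation in new directions, until the
stake spans $L(K)$. During the rest of the epoch the debits are steered so
that the balance lands in this thicker stake. Incentives must be exact, so
the steering has to succeed for every sequence of signals, however unlikely.
This is an approachability problem, and the inequalities in \eqref{eq:G} are
Blackwell's condition for it.

When everyone retires together the stake is $\{0\}$. Write
$L^0=\widehat{\{0\}}$. The first round of its construction adds the stage
Nash payoffs.

\begin{theorem}[Finitely repeated games]\label{thm:finite}
The PPE payoff set of the $T$-fold repeated game is contained in
\[
Q^0=\{v\in L^0:\ \lambda\cdot v\le k_{L^0}(\lambda)\text{ for all }\lambda\}
\]
and converges to $Q^0$ as $\|\omega\|\to0$. If $Q$ has an interior point, the
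limit equals $Q$ if and only if $L^0=\R^n$.
\end{theorem}

The theorem applies to average payoffs, and also to discounted payoffs when
$\delta\to1$ and $T\to\infty$ at any relative speed. Whenever the
infinite-horizon folk theorem holds with a full-dimensional payoff set,
$L^0=\R^n$ is necessary and sufficient for its finite-horizon version.

\subsection{Self-financing stakes}

With successors, the stake at the end of one epoch is whatever the next epoch
can support.

\begin{definition}
A family $(U_m)$ is \emph{self-financing} at $s$ if
$U_m\subseteq G(sP_mU_{m+1})$ for all $m$.
\end{definition}

\begin{lemma}[The greatest stakes]\label{lem:W}
There is a greatest self-financing family $(W_m(s))$. It contains $0$, is
nondecreasing in $s$, and satisfies $W_m=G(sP_mW_{m+1})$. The subspaces
$L_m=\spn W_m$ satisfy $L_m=L(sP_mW_{m+1})$ and $P_mL_{m+1}\subseteq L_m$.
\end{lemma}

The integer $d(s)=\sum_{m=0}^{J-1}\dim W_m(s)$ is nondecreasing and lies
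between $0$ and $nJ$. Call $s$ \emph{critical} if $d(s')<d(s)$ for every
$s'<s$. There are at most $nJ$ critical values. Define
\[
\mathcal E^*(s)=\{v:\ v^m\in V_{L_m}\text{ and }w^m(v)\in W_m(s)
\text{ for all }m\}.
\]

\begin{theorem}[Overlapping generations]\label{thm:olg}
\leavevmode
\begin{enumerate}
\item[(a)] For all $s$ and $T$, $\mathcal E^T(s)\subseteq\mathcal E^*(s)$ and
$E^T_m(s)\subseteq W_m(s)$.
\item[(b)] If $s$ is not critical, then $\mathcal E^T(s)\to\mathcal E^*(s)$
and $E^T_m(s)\to W_m(s)$ as $T\to\infty$.
\item[(c)] For every $s$ and every $s'<s$,
$W_m(s')\subseteq\liminf_TE^T_m(s)$.
\end{enumerate}
\end{theorem}

A stream is thus sustainable when each epoch's payoff is enforceable and the
implied promises stay within the greatest stakes. The stream need not be
stationary, and one value of $T$ serves all generations at once.

The difficulty is that a finite $T$ loses a little of the stake in each
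epoch, and such losses could compound forever. If $s$ is not critical, a
slightly smaller weight supports stakes of the same dimension. The difference
between the two weights is a reserve that absorbs the losses. It also
finances a lottery that returns play to the target stream after a run of
unusual signals.

Call role $i$ \emph{responsive} if some scheme has $z_i$ constant and
nonzero. Such a player can be given a payoff other than her Nash payoff while
she plays a myopic best response. Let $V^*$ be the set of feasible payoffs
that are at least the minmax for every role.

\begin{corollary}[Folk theorem]\label{cor:folk}
Suppose at most one role retires at a time, every role is responsive, and $Q$
has an interior point. Then no $s$ is critical, and for every $s$ each
constant stream with value in $Q$ is a limit of PPE streams. The last two
hypotheses hold, with $V^*\subseteq Q$, if $V^*$ has an interior point, every
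pure profile has individual full rank, and every pair of roles has pairwise
full rank at some profile.
\end{corollary}

The rank conditions are those of \citet{FLM}. Unlike
Theorem~\ref{thm:finite}, the corollary allows a stage game with a unique
equilibrium.

\subsection{The minimum weight and announcements}

Suppose now that $0$ is the only stage Nash payoff. Then $\{0\}$ is saturated
and $G(\{0\})=\{0\}$, so any nonzero stake rests entirely on the stakes that
follow it. Let
\[
s_{\min}=\inf\{s>0:\ W_0(s)\ne\{0\}\}\in[0,\infty].
\]

\begin{theorem}[Minimum weight and immediate collapse]\label{thm:min}
Suppose $0$ is the only stage Nash payoff.
\begin{enumerate}
\item[(a)] If $s>s_{\min}$, then for all large $T$ some PPE has nonzero
payoffs.
\item[(b)] Let the weight of epoch $m+1$ relative to epoch $m$ be a commonly
known number $s_m>0$. If $s_m\le\hat s<s_{\min}$ for all $m$ from some $m_*$
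onward, then for every $T$ each PPE prescribes a stage Nash equilibrium after
every history, starting in the first period.
\end{enumerate}
\end{theorem}

Part (b) includes a constant weight below the threshold. It is the
counterpart of Theorem~3 of \citet{DWW}. The early weights can be arbitrarily
large, because they multiply a stake that is known to be worthless.

\subsection{A partnership and a gift exchange}

In both examples there are two roles, which retire alternately, and each
player chooses $a_i\in\{0,1\}$.

In the \emph{partnership}, a project succeeds with probability
$p(a)=(4+5a_1+5a_2)/15$, and only success or failure is observed. A success
pays $12$ to each partner and effort costs $5$. After normalization,
$u_i=4a_j-a_i$, and total payoff is maximized at $(3,3)$.

\begin{proposition}[Efficiency through succession]\label{prop:partner}
Infinitely lived partners obtain a total of at most $28/5$ in any PPE.
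Partners who retire together obtain $0$. With alternating retirement, the
constant stream $(3,3)$ is a limit of PPE streams if and only if $s\ge5/6$.
\end{proposition}

A failure does not reveal who shirked, so both partners must be penalized.
Infinitely lived partners can do this only by destroying surplus. With
succession, the penalty on the old partner benefits the young one, and the
penalty on the young one benefits a partner who has not yet arrived. The
newcomer could not have affected the signal, and so acts as the budget
breaker of \citet{Holmstrom}. The threshold measures how large a claim on
the newcomer is needed.

In the \emph{gift exchange}, $u_i=a_j-a_i$. The signal is $(y_1,y_2)$, where
independently $y_i=1$ with probability $qa_i$ and $y_i=0$ otherwise. Here
$q\in(0,1]$ is the chance that a gift is recorded.

\begin{proposition}[A critical value]\label{prop:gift}
For every $q$, $s_{\min}=1$ and $W_0(1)\ne\{0\}$. Let $s=1$. If $q=1$, a PPE
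with nonzero payoffs exists for every $T$. If $q<1$, then $E^T_0(1)=\{0\}$
for every $T$.
\end{proposition}

The threshold is the classical condition that growth be at least the rate of
time preference. At the threshold there is no reserve, and any noise erodes
the stake. Theorem~\ref{thm:olg}(b) therefore cannot be extended to critical
values.

\section{Discussion}\label{sec:disc}

The two demographic structures select opposite solutions of a similar
recursion. A known final date builds the smallest saturated subspace upward
from the stage equilibria. Succession selects the greatest stakes that
reproduce themselves. The difference between the two is the part of
cooperation that is a bubble.

The results have three limits. First, at a critical value we prove only the
bounds in Theorem~\ref{thm:olg}(a) and (c), and the undiscounted case can be
critical. Second, we use public randomization, both to make stakes convex and
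to return play to its target. Third, under imperfect monitoring we consider
only public strategies, as does the infinite-horizon theory with which we
compare. Strategies that depend on privately known past actions may sustain
more.

\section{Conclusion}\label{sec:conc}

Finitely lived players can sustain what their terminal stakes allow, and one
formula describes this for every finite game with public monitoring. Applied
to a zero stake, it gives the limit payoffs of finitely repeated games.
Applied to stakes that finance themselves, it gives the limit payoffs of
overlapping generations outside finitely many critical weights. Succession
can do more than imitate an infinite life, because it supplies new players to
absorb the penalties that current players must jointly bear.

\appendix
\numberwithin{equation}{section}
\section{Proofs}\label{app}

\subsection{Self-generation}

A \emph{plan} keeps a balance in $\R^n$ and specifies the following at every
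public history. Before play, the balance may be replaced by the outcome of a
finite public lottery with the same mean. A scheme $(\alpha,z)$ is then
selected, possibly by public lottery. The profile $\alpha$ is played, and
$\omega_tz(y)$ is subtracted from the balance. By definition,
$w\in B^\omega(K)$ exactly when some plan carries $w$ into $K$ for all
realizations. We will use the identity
\begin{equation}\label{eq:scale}
B^{\tau\omega}(c+\tau K)=c+\tau B^\omega(K),\qquad \tau>0,\ c\in\R^n,
\end{equation}
which is immediate for one period and follows for lists by composition.

\begin{proof}[Proof of Lemma~\ref{lem:aps}]
Consider a plan for the whole game in which the closing balance of each epoch
$m$ equals $sP_m$ times the opening balance of the next. A player's balance
is zero when she retires. By \eqref{eq:scheme} and backward induction over
her life, her balance equals her continuation payoff if she conforms, and
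bounds it from above if she deviates. Every such plan is therefore a PPE. It
follows that $U_m\subseteq E^T_m$ for any family that satisfies the inclusion
in the lemma.

Conversely, take a PPE and a period $t$ of epoch $m$. Let $x$ be the
continuation payoff of the current occupants after the public lottery, and
let $x(y)$ be their continuation payoff after the signal, both in the units
of epoch $m$. The absence of profitable one-shot deviations says that the
prescribed profile and $z(y)=(x-x(y))/\omega_t$ form a scheme. At the end of
the epoch the continuation payoff lies in $sP_mE^T_{m+1}$. The mean of a
random point of a compact convex set lies in that set. Backward induction
thus shows that the sets $\overline{\co}\,E^T_m$ satisfy the inclusion. By
the first paragraph they equal $E^T_m$. They are periodic because the game
is, and repetition of the fixed Nash equilibrium gives $0$.
\end{proof}

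\subsection{One epoch}

\begin{proof}[Proof of Proposition~\ref{prop:epoch}]
Translate so that $0\in K$, and write $L=L(K)$. Then $K\subseteq L$, and
$G(K)\subseteq L$ by \eqref{eq:sandwich}.

\emph{Step 1: the upper bound.} Let $K'\subseteq L$ be a stake, and suppose
$w-\omega_tz(y)\in K'$ for all $y$. The differences of $z$ lie in $L$. Since
$L$ is saturated, the values of $z$ lie in $L$, and so does $w$. Moreover,
\[
\lambda\cdot w\le h_{K'}(\lambda)+\omega_t\min_y\lambda\cdot z(y)
\le h_{K'}(\lambda)+\omega_tk_L(\lambda).
\]
Induction gives $B^\omega(K)\subseteq G(K)$. It also shows that every scheme
used by a plan that ends in $K$ has values in $L$.

\emph{Step 2: thickening the stake.} We claim that for each $\eta\in(0,1)$
there is a stake $K^+\supseteq K$ with $D(K^+)=L$ such that
$K^+\subseteq B^{\omega'}(K)$ for every list $\omega'$ with total weight at
least $\eta$ and with $\|\omega'\|$ small enough.

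Let $K_1\supseteq K$ be a stake with $D(K_1)\subsetneq L$. By the minimality
of $L$, the subspace $D(K_1)$ is not saturated. Some scheme therefore has its
differences in $D(K_1)$ and a value $z(y_0)\notin D(K_1)$. This value lies in
$L$, because $L$ is saturated. Choose $p\in\ri K_1$. Choose
$\sigma\in(0,\eta/(2n)]$ so small that $K_1$ contains every point of
$p+D(K_1)$ within distance $2\sigma\max_y|z(y)-z(y_0)|$ of $p$.

Take any block of periods with total weight $\sigma'\in[\sigma,2\sigma]$.
Start from $p+\sigma'z(y_0)$ and use $z$ in every period. The final balance
is $p+\sum_t\omega_t(z(y_0)-z(y_t))$, which lies in $K_1$. The image of $K_1$
under the block is convex and contains $K_1$, so it contains
\[
K_2=\co\bigl(K_1\cup\{p+\sigma z(y_0)\}\bigr).
\]
This stake does not depend on the block, and
$D(K_1)\subsetneq D(K_2)\subseteq L$.

Starting from $K$, at most $n$ such rounds produce $K^+$. If $\|\omega'\|$ is
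below all the numbers $\sigma$, the required blocks can be cut consecutively
from the end of $\omega'$, since their total weight is at most $\eta$. The
remaining periods only enlarge the set. This proves the claim. By Step 1,
$K^+\subseteq G(K)$, so $D(G(K))=L$ and part (a) follows.

\emph{Step 3: steering the debits.} Fix $w\in G(K)$ and $\varepsilon>0$, and
let $S=w-K\subseteq L$. For each unit vector $\lambda\in L$,
\[
\min_{c\in S}\lambda\cdot c=\lambda\cdot w-h_K(\lambda)\le k_L(\lambda).
\]
Hence some scheme with values in $L$ satisfies
\begin{equation}\label{eq:black}
\min_y\lambda\cdot z(y)>\min_{c\in S}\lambda\cdot c-\varepsilon/4 .
\end{equation}
For a given scheme this condition is open in $\lambda$. By compactness,
finitely many schemes cover all unit vectors of $L$. Add the zero scheme, and
let $\bar z$ bound $|z(y)-c|$ over these schemes, all $y$ and all $c\in S$.

Let $X_t$ be the total debit after $t$ periods, $\sigma_t$ the weight that
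has elapsed, and $\Delta_t=\dist(X_t,\sigma_tS)$. Let $\sigma_tc$, with
$c\in S$, be the nearest point. If $\Delta_t=0$, use the zero scheme next.
Otherwise let $\lambda=(\sigma_tc-X_t)/\Delta_t$. The point $c$ minimizes
$\lambda\cdot c$ on $S$, and we use a scheme that satisfies
\eqref{eq:black}. In both cases, for every signal,
\[
\Delta_{t+1}^2\le|X_t-\sigma_tc+\omega_{t+1}(z(y)-c)|^2
\le\Delta_t^2+\omega_{t+1}\Delta_t\,\varepsilon/2+\omega_{t+1}^2\bar z^2 .
\]
Summing, $\Delta=\max_t\Delta_t$ satisfies
$\Delta^2\le\Delta\varepsilon/2+\bar z^2\|\omega\|$. Therefore
$\Delta\le\varepsilon/2+\bar z\|\omega\|^{1/2}$, which is at most
$\varepsilon$ when $\|\omega\|$ is small.

\emph{Step 4: joining the phases.} Fix $\eta<1/4$ and take $K^+$ from Step 2.
Choose $p$ and $\rho>0$ such that $K^+$ contains the ball of radius $\rho$
around $p$ in $L$. Split $\omega$ into a head of total weight
$\tau\in[1-2\eta,1-\eta]$ and a tail. Start from $\tau w+(1-\tau)p$, and
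apply Step 3 to the head with $\varepsilon=\eta\rho$. The resulting balance
is
\[
\tau\kappa+(1-\tau)p+e,\qquad \kappa\in K,\quad e\in L,\quad |e|\le\eta\rho .
\]
This is a convex combination of $\kappa$ and $p+e/(1-\tau)$, so it lies in
$K^+$. The tail then carries it into $K$. Thus $B^\omega(K)$ contains a point
within $2\eta\diam G(K)$ of $w$ when $\|\omega\|$ is small. Applying this to
a finite net of $G(K)$ gives $B^\omega(K)\to G(K)$.

Finally, let $C\subseteq\ri G(K)$ be compact. For some $\varepsilon>0$ and
all unit $\lambda\in L$, we have
$h_C(\lambda)+\varepsilon\le h_{G(K)}(\lambda)$. Once the Hausdorff distance
is below $\varepsilon$, it follows that $h_C\le h_{B^\omega(K)}$ on $L$.
Hence $C\subseteq B^\omega(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lem:aps} with $P_m=0$, the payoff set is $B^\omega(\{0\})$.
Proposition~\ref{prop:epoch} shows that it lies in $G(\{0\})=Q^0$, that it
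converges to $Q^0$, and that $Q^0$ spans $L^0$. If $L^0=\R^n$, then $Q^0=Q$.
Otherwise $Q^0$ has no interior point.
\end{proof}

\subsection{Overlapping generations}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
By \eqref{eq:sandwich}, a self-financing family satisfies
$U_m\subseteq V+sP_mU_{m+1}$. By \eqref{eq:nil}, all such families share a
common bound. The family $U_m=\{0\}$ is one of them. Let $W_m$ be the closed
convex hull of their union. Since $G$ is monotone and has closed convex
values, $(W_m)$ is self-financing. By monotonicity the larger family
$G(sP_mW_{m+1})$ is self-financing too, so the two coincide. Because
$0\in W_{m+1}$, the stake $sP_mW_{m+1}$ grows when $s$ is replaced by a
larger number. Hence $W_m(s)$ is nondecreasing. The statements about $L_m$
follow from Proposition~\ref{prop:epoch}(a) and from
$sP_mW_{m+1}\subseteq W_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:olg}]
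\emph{Part (a).} By Lemma~\ref{lem:aps} and Proposition~\ref{prop:epoch}(a),
the family $(E^T_m)$ is self-financing, so $E^T_m\subseteq W_m$. For a PPE
stream, $w^m(v)$ is a mean of points of $E^T_m$, and so lies in $W_m$. The
closing balances of epoch $m$ lie in $sP_mW_{m+1}$. By the induction in
Step~1 of the proof of Proposition~\ref{prop:epoch}, all continuation payoffs
within the epoch lie in $L_m$, and every scheme played has values in $L_m$.
Hence $v^m\in V_{L_m}$.

\emph{Part (b).} Let $\mathbb B_m$ be the closed unit ball of $L_m$.

\emph{Step 1: a family with a reserve.} Choose $s'<s$ with $d(s')=d(s)$. Put
$W'_m=W_m(s')$ and $\theta=s'/s$. Since $W'_m\subseteq W_m$ and the
dimensions agree, $W'_m$ spans $L_m$. Choose periodic points
$p_m\in\ri W'_m$. By \eqref{eq:nil} and $P_mL_{m+1}\subseteq L_m$, the
equations
\[
c_m=sP_m\bigl((1-\theta)p_{m+1}+c_{m+1}\bigr)
\]
have a periodic solution with $c_m\in L_m$. Let
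$\bar U_m=\theta W'_m+(1-\theta)p_m+c_m$. Then
$sP_m\bar U_{m+1}=s'P_mW'_{m+1}+c_m$, so
\[
G(sP_m\bar U_{m+1})=W'_m+c_m .
\]
The relative interior of this set contains $\bar U_m$. Hence there is
$\rho>0$ such that $\bar U_m+\rho\mathbb B_m\subseteq G(sP_m\bar U_{m+1})$
for all $m$.

Fix $\eta\in(0,1)$, put $r=\eta\rho/4$, and define
\[
U_m=(1-\eta)W_m+\eta\bar U_m+r\mathbb B_m,\qquad
K_m=sP_mU_{m+1},\qquad
C_m=U_m+r\mathbb B_m .
\]
The stakes $sP_mW_{m+1}$, $sP_m\bar U_{m+1}$ and $K_m$ all have direction
space $P_mL_{m+1}$, so formula \eqref{eq:G} uses the same score $k_{L_m}$ for
all three. Support functions are additive, and therefore
\[
G(K_m)\supseteq(1-\eta)G(sP_mW_{m+1})+\eta G(sP_m\bar U_{m+1})
\supseteq C_m+2r\mathbb B_m .
\]
Thus $C_m\subseteq\ri G(K_m)$. By Proposition~\ref{prop:epoch}(b) there is
$\mu>0$ such that, for all $m$ and all lists $\omega'$ that sum to one,
\begin{equation}\label{eq:free}
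\|\omega'\|\le\mu\quad\Longrightarrow\quad C_m\subseteq B^{\omega'}(K_m).
\end{equation}
Lemma~\ref{lem:aps} now gives $U_m\subseteq E^T_m$ for large $T$. Letting
$\eta\to0$ proves that $E^T_m\to W_m$.

\emph{Step 2: moving the target inside.} By \eqref{eq:sandwich},
$\bar U_m\subseteq V_{L_m}+sP_m\bar U_{m+1}$. Iterating forward from a point
of $\bar U_0$ gives a stream $\bar v$ with $\bar v^m\in V_{L_m}$ and
$w^m(\bar v)\in\bar U_m$.

Choose $\xi\in(0,\eta]$ with $\xi\sum_{l<J}s^l\le r$. Choose periodic finite
sets $F_m$ of schemes with values in $L_m$, such that the convex hull of
their payoffs comes within $\xi$ of every point of $V_{L_m}$. Given
$v\in\mathcal E^*(s)$, take $\tilde v^m$ in that hull within $\xi$ of
$(1-\eta)v^m+\eta\bar v^m$. Write $\tilde w^m=w^m(\tilde v)$. By
\eqref{eq:w}, this vector differs from $(1-\eta)w^m(v)+\eta w^m(\bar v)$ by
an element of $r\mathbb B_m$. Hence
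\begin{equation}\label{eq:target}
\tilde w^m\in U_m,\qquad |\tilde v^m-v^m|\le\eta(1+\diam V).
\end{equation}
We construct a plan whose stream is close to $\tilde v$. It runs each epoch
in one of two modes, and it starts in the first.

\emph{Step 3: tracking mode.} The opening balance is $\tilde w^m$. Put
$\kappa=sP_m\tilde w^{m+1}\in K_m$, so that $\tilde w^m=\tilde v^m+\kappa$.
Fix $\varepsilon\in(0,1/4)$. In each period, draw a scheme from $F_m$
independently, with mean payoff $\tilde v^m$. Let $\tau_t$ be the weight
remaining after period $t$. The balance at that time is
\[
(1-\tau_t)\kappa+\tau_t\tilde w^m+M_t,\qquad
M_t=\sum_{t'\le t}\omega_{t'}\bigl(\tilde v^m-z_{t'}(y_{t'})\bigr)\in L_m .
\]
Under conforming play $M_t$ is a martingale. Its increments are bounded by
$\omega_t\bar z$, for a constant $\bar z$ that depends only on $V$ and the
sets $F_m$. Stop at the first $t$ at which $\tau_t\le2\varepsilon$ or
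$|M_t|>\varepsilon r/2$, and call the remaining weight $\tau$. Take $T$ so
large that
\[
\|\omega\|\le\varepsilon\min\{1,\mu\},\qquad
\bar z\|\omega\|\le\varepsilon r/2,\qquad
4\bar z^2\|\omega\|\le\varepsilon^3r^2 .
\]
On every history, $\tau\ge\varepsilon$ and $|M_t|\le\varepsilon r$ at the
stopping time. The balance therefore lies in $(1-\tau)\kappa+\tau C_m$. By
\eqref{eq:scale} and \eqref{eq:free}, the remaining periods can carry it to a
closing balance
\[
(1-\tau)\kappa+\tau sP_mw'
=sP_m\bigl((1-\tau)\tilde w^{m+1}+\tau w'\bigr),
\qquad w'\in U_{m+1}.
\]
Open the next epoch with a lottery that gives $\tilde w^{m+1}$ and tracking
mode with probability $1-\tau$. With probability $\tau$ it gives $w'$, which
is handled in Step 4.

By Kolmogorov's maximal inequality, the probability that $|M_t|$ triggers the
stop is at most $4\bar z^2\|\omega\|/(\varepsilon r)^2\le\varepsilon$. Hence
$\E\tau\le3\varepsilon$. The expected payoff of a tracking epoch is its
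opening balance less its expected closing balance. It is therefore within
$3\varepsilon\diam K_m$ of $\tilde v^m$.

\emph{Step 4: free mode and the return lottery.} Choose $\gamma\in(0,1)$ with
$\gamma\diam U_m\le(1-\gamma)r$ for all $m$. Any $w'\in U_m$ can be written
as
\[
w'=\gamma\tilde w^m+(1-\gamma)w'',\qquad
w''=w'+\frac{\gamma}{1-\gamma}(w'-\tilde w^m)\in C_m .
\]
When epoch $m$ is handed the balance $w'$, run it in tracking mode with
probability $\gamma$. Otherwise run it in free mode. This means using
\eqref{eq:free} to carry $w''$ to a closing balance in $sP_mU_{m+1}$, and
handing a corresponding point of $U_{m+1}$ to the next epoch.

By the proof of Lemma~\ref{lem:aps}, this plan is a PPE. Let $b_m$ be the
probability that epoch $m$ is in free mode. Then $b_0=0$ and
$b_{m+1}\le3\varepsilon+(1-\gamma)b_m$, so $b_m\le3\varepsilon/\gamma$ for
all $m$. In every epoch the expected payoff is therefore within
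\[
3\varepsilon\max_m\diam K_m+(3\varepsilon/\gamma)\diam V
\]
of $\tilde v^m$. The sets $K_m$ and the numbers $r$, $\mu$, $\bar z$ and
$\gamma$ depend on $\eta$, but not on $v$ or $\varepsilon$. Choose $\eta$
small, then $\varepsilon$, then $T$. Together with \eqref{eq:target} and part
(a), this proves that $\mathcal E^T(s)\to\mathcal E^*(s)$.

\emph{Part (c).} Choose a noncritical $s''\in[s',s)$ and keep the same
weights $\omega$. The sets $E^T_m(s'')$ contain $0$, so they satisfy the
inclusion of Lemma~\ref{lem:aps} at $s$. Thus
$E^T_m(s'')\subseteq E^T_m(s)$. By part (b), the left side converges to
$W_m(s'')$, which contains $W_m(s')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:folk}]
For the constant stream with value $x$, formula \eqref{eq:w} gives
$w^m=H_mx$. The matrix $H_m$ is diagonal with entries at least one, and
$H_m=I+sP_mH_{m+1}$. Let $U_m=H_mQ$. The direction space of
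$K=sP_mU_{m+1}$ is $\R^n$ or a coordinate hyperplane $\{w_i=0\}$. That
hyperplane is not saturated, because $i$ is responsive. Hence $L(K)=\R^n$ and
\[
G(K)\supseteq Q+K\supseteq U_m .
\]
So $W_m(s)\supseteq H_mQ$ has dimension $n$ for every $s$, and no $s$ is
critical. Since $Q\subseteq V_{\R^n}$, the constant streams in $Q$ belong to
$\mathcal E^*(s)$, and Theorem~\ref{thm:olg}(b) applies.

Under the rank conditions, every interior point of $V^*$ is a PPE payoff of
the infinitely repeated game for $\delta$ near one \citep[Theorem~6.2]{FLM}.
Therefore $V^*\subseteq Q$.

For responsiveness we follow their argument. Individual full rank for $j$ at
$\alpha$ means that the distributions $\pi(\cdot\mid a_j,\alpha_{-j})$,
$a_j\in A_j$, are linearly independent. In that case $z_j$ can be chosen to
make all of $j$'s constraints in \eqref{eq:scheme} equalities. A pure profile
that maximizes $u_i$ thus gives a scheme with $z_i\equiv\max_au_i(a)$.

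Next, for each pure $a_i$ and each $j\ne i$, full rank for $j$ at
$(a_i,\alpha_{-i})$ holds on an open dense set of $\alpha_{-i}$. The reason
is that some maximal minor is a polynomial in $\alpha_{-i}$ that is nonzero
at a pure profile. Take $\alpha_{-i}$ in all of these sets and near a
minmaxing profile, and let $a_i$ be a best response. This gives a scheme with
$z_i$ constant and as close as we like to $i$'s minmax. The minmax is below
$\max_au_i(a)$, because $V^*$ has an interior point. One of the two constants
is therefore nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
For part (a), take $s'\in(s_{\min},s)$. Then $W_0(s')\ne\{0\}$, and
Theorem~\ref{thm:olg}(c) applies.

For part (b), note first that $W_J(\hat s)=W_0(\hat s)=\{0\}$. Since
$G(\{0\})=\{0\}$, backward induction gives $W_m(\hat s)=\{0\}$ for all $m$.
Let $E_m$ be the closed convex hull of the PPE payoffs from epoch $m$ onward
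in the nonstationary game. It contains $0$. The second paragraph of the proof
of Lemma~\ref{lem:aps} does not use stationarity, so
$E_m\subseteq G(s_mP_mE_{m+1})$.

Let $U_j$ be the closed convex hull of the union of the sets $E_m$ with
$m\ge m_*$ and $m\equiv j\pmod J$. These sets are bounded, because
$s_m\le\hat s$ and lives are finite. For such $m$ we have
$s_mP_mE_{m+1}\subseteq\hat sP_jU_{j+1}$, so $(U_j)$ is self-financing at
$\hat s$. Therefore $E_m=\{0\}$ for $m\ge m_*$. Using $G(\{0\})=\{0\}$ again
gives $E_m=\{0\}$ for all earlier $m$. Every scheme played then has values in
the saturated subspace $\{0\}$. With $z\equiv0$, condition \eqref{eq:scheme}
says that $\alpha$ is a stage Nash equilibrium.
\end{proof}

\subsection{The examples}

List the player who is about to retire first. By symmetry, all the sets $W_m$
are then the same set $W$. Let $I$ be its projection on the first coordinate,
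so that $W=G(\{0\}\times sI)$. In both games, $a_i=0$ guarantees a
nonnegative payoff. Every scheme thus has some $z_i(y)\ge0$ for each $i$,
which gives $k(-1,0)=k(0,-1)=0$. It follows that $I\subseteq[0,\infty)$ and
that $W$ lies in the nonnegative quadrant.

\begin{proof}[Proof of Proposition~\ref{prop:partner}]
Write $x=z(\text{failure})-z(\text{success})$. Effort is optimal for $i$ when
$x_i\ge3$, and shirking is optimal when $x_i\le3$. A scheme has
\[
z(\text{failure})=u(\alpha)+p(\alpha)x,\qquad
z(\text{success})=u(\alpha)-(1-p(\alpha))x .
\]
For fixed $x$ and $\lambda$, the signal that minimizes $\lambda\cdot z$ does
not depend on $\alpha$, and the minimum is affine in $\alpha$. Pure profiles
therefore suffice to compute $k$.

Let $\lambda=(t,1)$ with $t>0$. If both partners work, the best choice is
$x=(3,3)$. If one works, the shirker's reward can be made negative so that
$\lambda\cdot x=0$. Hence
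\begin{equation}\label{eq:score}
k(t,1)=\max\{\tfrac{14}{5}(1+t),\ 4t-1,\ 4-t\}.
\end{equation}
In particular $k(1,1)=28/5$, which is the bound for infinitely lived
partners. The stage equilibrium is unique, so $L^0=\{0\}$, and partners who
retire together obtain $0$.

The efficient stream has $w^m=(3,3+3s)$. Since $I\subseteq[0,4]$, this point
can lie in $W$ only if
\begin{equation}\label{eq:eff}
3\lambda_1+3(1+s)\lambda_2\le k(\lambda)+4s\max\{\lambda_2,0\}
\qquad\text{for all }\lambda .
\end{equation}
At $\lambda=(19/6,1)$, formula \eqref{eq:score} gives $k=35/3$, and
\eqref{eq:eff} reads $s\ge5/6$. The set $\mathcal E^*(s)$ is closed, so
Theorem~\ref{thm:olg}(a) proves necessity.

For sufficiency, consider the scheme in which only the second partner works
and $x=(0,3)$. Its values are $(4,4/5)$ and $(4,-11/5)$. It carries the
balance $(4,4/5)$ to $(0,0)$ or $(0,3)$ in a single period of weight one. For
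$s\ge3/4$, the segment from $0$ to $(4,4/5)$ is therefore self-financing, and
$I=[0,4]$. The same scheme shows that the second axis is not saturated. Thus
$W$ has dimension two for $s\ge3/4$, no $s>3/4$ is critical, and
\eqref{eq:eff} is also sufficient for $(3,3+3s)\in W$. We verify it for
$s\ge5/6$.
\begin{itemize}
\item Let $\lambda=(t,1)$ with $t>0$. We need $3(1+t)-s\le k(t,1)$. The first
term of \eqref{eq:score} suffices for $t\le5s-1$, and the second for
$t\ge4-s$. These ranges cover all $t>0$.
\item Let $\lambda=(t,1)$ with $t\le0$. The mirror image of the scheme above
gives $k\ge4+4t/5\ge3(1+t)$.
\item Let $\lambda_2\le0$. If $\lambda_1\le0$, the left side of
\eqref{eq:eff} is nonpositive. If $\lambda_1>0$, the scheme above gives
$k\ge4\lambda_1+4\lambda_2/5$, which exceeds the left side.
\end{itemize}
Since $(3,3)\in V_{\R^2}$, the efficient stream lies in $\mathcal E^*(s)$,
and Theorem~\ref{thm:olg}(b) completes the proof.
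\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gift}]
Payoffs sum to zero, so $k(1,1)=0$. Every $w\in W$ therefore satisfies
$w_1\le w_1+w_2\le s\max I$. If $s<1$, this forces $I=\{0\}$ and $W=\{0\}$.

Now let $s=1$. For any real $c$, there is a scheme in which only the second
player gives and the debit depends only on $y_2$:
\[
z(0)=(c,\,0),\qquad z(1)=\Bigl(\frac{1-(1-q)c}{q},\,-\frac1q\Bigr).
\]
The choice $c=1$ shows that the second axis is not saturated. Write
$\lambda_2^+=\max\{\lambda_2,0\}$. If $\lambda_1>\lambda_2^+$, the choice
$c=1-\lambda_2^+/\lambda_1$ gives $k(\lambda)\ge\lambda_1-\lambda_2^+$.
Otherwise the same inequality follows from $k\ge0$. Hence
$(1,0)\in G(\{0\}\times[0,1])$, and the segment from $0$ to $(1,0)$ is
self-financing. Thus $W\ne\{0\}$ and $s_{\min}=1$.

If $q=1$, repeated use of the scheme with $c=1$ carries $(1,0)$ into
$\{0\}\times[0,1]$ for every $T$. By Lemma~\ref{lem:aps}, $(1,0)$ is a PPE
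payoff.

Let $q<1$, and let $\ell$ be the largest first coordinate in $E^T_0$. By
Lemma~\ref{lem:aps} and symmetry,
$E^T_0\subseteq B^\omega(\{0\}\times[0,\ell])$. We claim that after any
number of backward steps, $(0,\ell)$ is the only point whose coordinates sum
to at least $\ell$. This is true of the terminal stake.

Suppose the claim holds after some step, and let a scheme generate a point
$w$ with $w_1+w_2\ge\ell$ at the next. The expected debits sum to zero, so
every signal of positive probability must lead to $(0,\ell)$. The map $z$ is
then constant on those signals. If player $i$ gave with positive probability,
both values of $y_i$ would have positive probability. She could then withhold
the gift without changing her debit, contrary to \eqref{eq:scheme}. So nobody
gives, the expected debit is zero, and $w=(0,\ell)$. Taking convex hulls
preserves the claim.

The set $E^T_0$ contains a point $(\ell,w_2)$ with $w_2\ge0$. By the claim,
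this point is $(0,\ell)$. Hence $\ell=0$ and
$E^T_0\subseteq B^\omega(\{0\})=\{0\}$.
\end{proof}

\end{document}
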